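\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[svgnames]{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textcolor{DarkBlue}{\textbf{\emph{#1}}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gsp}{\mathfrak{G}^{\Sp}}
\newcommand{\BPD}{\mathrm{BPD}^{\Sp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ellF}{\ell^{\F}}
\newcommand{\wt}{\mathrm{wt}}
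\newcommand{\act}{\mathbin{\hat\circ}}
\newcommand{\db}{\partial^{(\beta)}}

\tikzset{pipe/.style={thick,ForestGreen}}
\newcommand{\sqtile}[1]{\mbox{\begin{tikzpicture}[scale=.32,baseline=.3ex]
  \draw (0,0) rectangle (1,1); #1 \end{tikzpicture}}}
\newcommand{\halftile}[1]{\mbox{\begin{tikzpicture}[scale=.32,baseline=.3ex]
  \draw (0,0)--(1,0)--(0,1)--cycle; #1 \end{tikzpicture}}}
\newcommand{\tblank}{\sqtile{}}
\newcommand{\tnw}{\sqtile{\draw[pipe] (0,.5)--(.5,.5)--(.5,1);}}
\newcommand{\tse}{\sqtile{\draw[pipe] (.5,0)--(.5,.5)--(1,.5);}}
\newcommand{\tvert}{\sqtile{\draw[pipe] (.5,0)--(.5,1);}}
\newcommand{\thor}{\sqtile{\draw[pipe] (0,.5)--(1,.5);}}
\newcommand{\tcross}{\sqtile{\draw[pipe] (.5,0)--(.5,1) (0,.5)--(1,.5);}}
\newcommand{\tempty}{\halftile{}}
\newcommand{\trefl}{\halftile{\draw[pipe] (.5,0)--(.5,.5)--(0,.5);}}
\newcommand{\sixgrid}{%
  \draw (.5,-.5)--(.5,-6.5)--(6.5,-6.5)--cycle;
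  \foreach \r in {1,...,5}
    {\draw (.5,-\r-.5)--(\r+.5,-\r-.5)--(\r+.5,-6.5);}
  \foreach \c in {1,...,6} {\node at (\c,-7) {\small\c};}}

\begin{document}

\title{A row-by-row proof of the symplectic bumpless pipe dream formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamaker and Weigandt expressed each symplectic Grothendieck polynomial as a
weighted sum over symplectic bumpless pipe dreams. We give a short proof of
their formula, starting from the divided difference definition of these
polynomials. The idea is to allow partial matchings and to build the triangular
grid one row at a time. The inductive step consists of one identity for two
adjacent tiles, which we check by hand, and one case in which the new row is
forced. No transition equations, alternating sign matrices, or moves on pipe
dreams are needed.
\end{abstract}

\maketitle

\section{Introduction}

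\emph{Bumpless pipe dreams} first appeared in a formula of Lam, Lee, and
Shimozono for double Schubert polynomials~\cite{LLS}. Building on work of
Lascoux~\cite{Las}, Weigandt~\cite{Wei} extended that formula to double
Grothendieck polynomials by means of transition equations. Buciumas and
Scrimshaw~\cite{BS} then reproved the extension using divided differences and the
Yang--Baxter equation for a colored lattice model; a related model for classical
pipe dreams appears in~\cite{BFHTW}.

Our subject is the corresponding formula for the \emph{symplectic Grothendieck
polynomials} $\Gsp_\tau$ of Wyser and Yong~\cite{WY}. These are indexed by
fixed-point-free involutions $\tau$, and they represent the $K$-theory classes of
$\Sp_{2n}$-orbit closures in the flag variety. Hamaker and Weigandt~\cite{HW}
recently attached to each $\tau$ a set $\BPD(\tau)$ of tilings of a triangle,
called \emph{symplectic bumpless pipe dreams}, and proved the following theorem
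\cite[Cor.~5.20]{HW}. All of the notation is defined below.

\begin{theorem*}[Corollary~\ref{c:main}]
Every fixed-point-free involution $\tau$ satisfies
\[
\Gsp_\tau=\beta^{-\ellF(\tau)}\sum_{B\in\BPD(\tau)}\wt(B).
\]
\end{theorem*}

\begin{example}\label{ex:intro}
Write $t_i=1+\beta x_i$. In position $(j,i)$, the tile $\tblank$ has weight
$t_it_j-1$ and the tile $\tnw$ has weight $t_it_j$. For $\tau=(1,2)(3,5)(4,6)$
there are two tilings:
\[
\begin{tikzpicture}[scale=.45]
\sixgrid
\draw[pipe] (1,-6.5)--(1,-2)--(2,-2)--(2,-6.5);
\draw[pipe] (3,-6.5)--(3,-5)--(5,-5)--(5,-6.5);
\draw[pipe] (4,-6.5)--(4,-6)--(6,-6)--(6,-6.5);
\end{tikzpicture}
\hspace{4em}
\begin{tikzpicture}[scale=.45]
\sixgrid
\draw[pipe] (1,-6.5)--(1,-3)--(3,-3)--(3,-4)--(2,-4)--(2,-6.5);
\draw[pipe] (3,-6.5)--(3,-5)--(5,-5)--(5,-6.5);
\draw[pipe] (4,-6.5)--(4,-6)--(6,-6)--(6,-6.5);
\end{tikzpicture}
\]
As $\ellF(\tau)=1$, the theorem gives
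$\beta\,\Gsp_\tau=(t_3t_4-1)+(t_1t_2-1)t_3t_4=t_1t_2t_3t_4-1$.
\end{example}

The proof in~\cite{HW}, which is the only earlier one we know, starts from the
symplectic transition equations of Marberg and Pawlowski~\cite{MP21}. It realizes
them by inflation and deflation operations on a class of symmetric alternating
sign matrices. It then uses a calculus of moves on planar histories to show that
the key of such a matrix is the involution read from the associated tiling.

We work instead with the definitions of the two sides. The top $k$ rows of a
tiling determine a partial matching of $\{1,\dots,k\}$, and we prove a formula for
every partial matching by induction on $k$ (Theorem~\ref{t:branching}). An
identity for two adjacent tiles shows that adding row $k$ respects the divided
differences with indices $1,\dots,k-2$. These divided differences reduce the
problem to a few matchings, for which row $k$ can be filled in only one way.

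Two ingredients of this argument are classical. Collecting a family of
polynomials into one vector on which the $0$-Hecke algebra acts goes back to Fomin
and Kirillov~\cite{FK}; see also~\cite{ZJ}. The identity for two tiles is a
Yang--Baxter equation, and we use it as Buciumas and Scrimshaw use theirs. On a
triangular grid, that method ordinarily needs a reflection equation along the
diagonal as well, as in Kuperberg's work on symmetric alternating sign
matrices~\cite{Kup}. What is new here is the induction over partial matchings,
which makes a reflection equation unnecessary.

\begin{remark}
We use no theorem proved in~\cite{HW}. Beyond standard facts about divided
differences and the $0$-Hecke action on matchings, the only input is
Definition~\ref{d:G}, which is also the definition of $\Gsp_\tau$ adopted there.
\end{remark}

\subsection*{Organization}
Section~\ref{s:matchings} sets up perfect and partial matchings.
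Section~\ref{s:polys} restates the definition of $\Gsp_\tau$ as a relation
satisfied by a single vector. Section~\ref{s:bpd} encodes a row of tiles as a
linear operator and proves the theorem. Section~\ref{s:final} contains two closing
comments.

\section{Perfect and partial matchings}\label{s:matchings}

\subsection{Perfect matchings}
Let $[k]=\{1,\dots,k\}$ and $s_i=(i,i+1)$. We identify the set $\F_{2n}$ of
fixed-point-free involutions of $[2n]$ with the set of perfect matchings of
$[2n]$, and put $\Theta_{2n}=(1,2)(3,4)\cdots(2n-1,2n)$. The \newword{diagram} of
$\tau\in\F_{2n}$ is
\[
\D_\tau=\{(j,i): 1\le i<j\le 2n,\ \tau(i)>j,\ \tau(j)>i\},
\]
and $\ellF(\tau)=|\D_\tau|$. We call $\tau$ \newword{dominant} if $\D_\tau$ is a
shifted Young diagram. This means that $(j,i)\in\D_\tau$ implies
$(j',i')\in\D_\tau$ whenever $1\le i'\le i$ and $i'<j'\le j$.

Say that $i$ is an \newword{ascent} of $\tau$ if $\tau(i)<\tau(i+1)$. In that case
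$\ellF(s_i\tau s_i)=\ellF(\tau)+1$. Set $\varnothing\act s_i=\varnothing$ and
\[
\tau\act s_i=\begin{cases}
\varnothing&\text{if }\tau(i)=i+1,\\
s_i\tau s_i&\text{if $i$ is an ascent of $\tau$},\\
\tau&\text{otherwise.}
\end{cases}
\]
This is the standard $0$-Hecke action on $\F_{2n}\cup\{\varnothing\}$~\cite{RV}:
the maps $\act\, s_i$ are idempotent and satisfy the braid relations, including
commutation of $s_i$ and $s_j$ for $|i-j|\ge2$.

\subsection{Partial matchings}
Let $\M_k$ be the set of partial matchings of $[k]$. For $\sigma\in\M_k$, write
$\sigma(i)$ for the partner of $i$, with $\sigma(i)=\infty$ if $i$ is unmatched.
An ascent is again an index $i<k$ with $\sigma(i)<\sigma(i+1)$, and
$s_i\sigma s_i$ is the result of exchanging the points $i$ and $i+1$. If
$h_1<\dots<h_r$ are the unmatched points of $\sigma$, then its
\newword{completion} $\hat\sigma\in\F_{k+r}$ is obtained by matching each $h_p$
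with $k+p$. We write $\D_\sigma=\D_{\hat\sigma}$.

\begin{lemma}\label{l:completion}
Let $\sigma\in\M_k$.
\begin{enumerate}
\item We have $\D_\sigma=\{(j,i):1\le i<j\le k,\ \sigma(i)>j,\ \sigma(j)>i\}$.
\item An ascent $i$ of $\sigma$ is an ascent of $\hat\sigma$, and the completion
of $s_i\sigma s_i$ is then $s_i\hat\sigma s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[k]$, completion replaces each value $\infty$ by a number greater than $k$.
This gives (1) in rows $j\le k$, as well as the first claim of (2). There is no
cell in a row $j=k+p>k$, since $\hat\sigma(i)>j$ forces $i=h_q$ with $q>p$, and
then $\hat\sigma(j)=h_p<i$. Finally, at an ascent $i$ the point $i$ is matched, so
exchanging $i$ and $i+1$ preserves the order of the unmatched points.
\end{proof}

Let $V_k$ be the vector space over $\mathbb{Q}(\beta,x_1,x_2,\dots)$ with basis
$\M_k$. \emph{Linear operators on these spaces act on the right}, so products are
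read from left to right. For $1\le i<k$, define $\pi_i$ on $V_k$ by
\[
\sigma\pi_i=\begin{cases}
0&\text{if }s_i\sigma s_i=\sigma,\\
s_i\sigma s_i&\text{if $i$ is an ascent of $\sigma$},\\
\sigma&\text{otherwise.}
\end{cases}
\]
The first case occurs when $i$ and $i+1$ are both unmatched or are matched to each
other. The remaining elements of $\M_k$ fall into pairs
$\{\sigma,s_i\sigma s_i\}$, and exactly one member of each pair has an ascent at
$i$.

It is convenient to encode $\sigma$ as a pair $(w,\mu)$. The word
$w\in\{0,1\}^k$ has its $1$'s at the matched points, and $\mu$ is the perfect
matching obtained by renumbering those points $1,2,\dots$ from left to right. We
set $(w,\varnothing)=0$. When an operator affects only a few consecutive letters
of $w$, we display just those letters, in brackets. If exactly two displayed
letters are $1$, and they are the $m$th and $(m+1)$st $1$'s of $w$, then a prime
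indicates that $\mu$ has been replaced by $\mu\act s_m$. By idempotence, a second
prime has no further effect. In this notation $\pi_i$ acts on letters $i,i+1$ by
\begin{equation}\label{eq:pi}
[00]\mapsto0,\qquad [10]\mapsto[01],\qquad [01]\mapsto[01],\qquad
[11]\mapsto[11]'.
\end{equation}

\section{Divided differences for matchings}\label{s:polys}

Put $x_i\oplus x_j=x_i+x_j+\beta x_ix_j$ and $t_i=1+\beta x_i$, so that
$\beta(x_i\oplus x_j)=t_it_j-1$. Let $f^{s_i}$ be the result of interchanging
$x_i$ and $x_{i+1}$ in $f$, and define
\[
\db_if=\frac{t_{i+1}f-t_if^{s_i}}{x_i-x_{i+1}},\qquad
\nabla_if=t_i\,\frac{f-f^{s_i}}{t_i-t_{i+1}}.
\]
The $\db_i$ are the usual $K$-theoretic divided differences. They satisfy the
braid relations, and $\db_if$ is always $s_i$-invariant. Directly from the
formulas,
\begin{equation}\label{eq:nabla}
\db_if=\beta(\nabla_if-f)\qquad\text{and}\qquad
\nabla_i(fg)=(\nabla_if)\,g^{s_i}+f\,\nabla_ig.
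\end{equation}
In particular, the conditions $f^{s_i}=f$, $\nabla_if=0$, and $\db_if=-\beta f$
are equivalent. We apply $s_i$ and $\nabla_i$ entrywise to vectors and to matrices
of operators. The product rule in~\eqref{eq:nabla} remains valid when $f$ is a
vector and $g$ is an operator.

\begin{definition}\label{d:G}
The \newword{symplectic Grothendieck polynomials} are the unique family satisfying
\begin{enumerate}
\item $\Gsp_\tau=\prod_{(j,i)\in\D_\tau}(x_i\oplus x_j)$ if $\tau$ is dominant, and
\item $\Gsp_\tau=\db_i\Gsp_{s_i\tau s_i}$ if $i$ is an ascent of $\tau$.
\end{enumerate}
This is \cite[Def.~3.1]{HW}. The existence of the family is due to Wyser and
Yong~\cite{WY} and Marberg and Pawlowski \cite[Thm.~3.8]{MP20}.
\end{definition}

The next fact is known~\cite{MP20}. We include a proof for completeness.

\begin{lemma}\label{l:symmetric}
Let $\tau\in\F_{2n}$. If $i$ is an ascent of $\tau$ or $\tau(i)=i+1$, then
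$\Gsp_\tau$ is $s_i$-invariant.
\end{lemma}

\begin{proof}
For an ascent, $\Gsp_\tau$ lies in the image of $\db_i$. For $\tau(i)=i+1$ we use
downward induction on $\ellF(\tau)$. If $\tau$ has no ascent, then
$\tau=2n\cdots21$ and $i=n$. Here $\Gsp_\tau$ is the product of $x_p\oplus x_q$
over $p<q$ with $p+q\le2n$, which is $s_n$-invariant.

Otherwise let $j$ be an ascent; note that $j\neq i$. If $|i-j|\ge2$, then
$s_j\tau s_j$ still matches $i$ with $i+1$, and we are done since $\db_j$ commutes
with $s_i$. If $|i-j|=1$, consider $\tau$, $s_j\tau s_j$, and
$\upsilon=s_is_j\tau s_js_i$. Their values on the three points
$\{i,i+1,j,j+1\}$, in order, are
\begin{align*}
&(i+1,\,i,\,c),\quad (i+2,\,c,\,i),\quad (c,\,i+2,\,i+1)
 &&\text{with $c>i+2$, if $j=i+1$;}\\
&(c,\,i+1,\,i),\quad (i+1,\,c,\,i-1),\quad (i,\,i-1,\,c)
 &&\text{with $c<i-1$, if $j=i-1$.}
\end{align*}
In both cases $i$ is an ascent of $s_j\tau s_j$ and $\upsilon(j)=j+1$. Hence
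$\Gsp_\tau=\db_j\db_i\Gsp_\upsilon$, and $\db_j\Gsp_\upsilon=-\beta\Gsp_\upsilon$
by induction. The braid relation gives
$\db_i\Gsp_\tau=\db_j\db_i\db_j\Gsp_\upsilon=-\beta\Gsp_\tau$.
\end{proof}

Now define
\[
g_\sigma=\beta^{|\D_\sigma|}\,\Gsp_{\hat\sigma}\quad\text{for }\sigma\in\M_k,
\qquad\text{and}\qquad G_k=\sum_{\sigma\in\M_k}g_\sigma\,\sigma\in V_k.
\]
In particular, $G_0$ is the empty matching. Call $\sigma\in\M_k$
\newword{terminal} if $\sigma(1)\ge\dots\ge\sigma(k-1)$.

\begin{proposition}\label{p:exchange}
\leavevmode
\begin{enumerate}
\item We have $\nabla_iG_k=G_k\pi_i$ for $1\le i\le k-1$.
\item Suppose $v\in V_k$ satisfies $\nabla_iv=v\pi_i$ for $1\le i\le k-2$, and the
coefficient of each terminal $\sigma$ in $v$ is $g_\sigma$. Then $v=G_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing coefficients shows that $v=\sum_\sigma v_\sigma\sigma$ satisfies
$\nabla_iv=v\pi_i$ if and only if
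\begin{align}
v_\sigma&=(\nabla_i-1)\,v_{s_i\sigma s_i}
 &&\text{whenever $i$ is an ascent of $\sigma$, and}\label{eq:down}\\
\nabla_iv_\sigma&=0
 &&\text{whenever $i$ is an ascent of $\sigma$ or $s_i\sigma s_i=\sigma$.}
 \label{eq:inv}
\end{align}
For $v=G_k$, equation~\eqref{eq:down} is Definition~\ref{d:G}(2), rewritten using
Lemma~\ref{l:completion}(2) and~\eqref{eq:nabla}. Equation~\eqref{eq:inv} is
Lemma~\ref{l:symmetric}, because $\hat\sigma$ has an ascent at $i$ when $i$ and
$i+1$ are both unmatched in $\sigma$. This proves (1).

A non-terminal $\sigma$ has an ascent $i\le k-2$, and $s_i\sigma s_i$ has a larger
diagram. So (2) follows from~\eqref{eq:down} by downward induction on
$|\D_\sigma|$.
\end{proof}

\section{Symplectic bumpless pipe dreams, row by row}\label{s:bpd}

\subsection{Tilings and the row operator}
We recall the definitions from \cite[\S5]{HW}. In matrix coordinates, row $j$ of
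the triangular grid consists of square cells $(j,1),\dots,(j,j-1)$ and a half-cell
$(j,j)$. Each half-cell receives one of the tiles $\tempty$ and $\trefl$, both of
weight $1$. Each square cell $(j,i)$ receives one of the six tiles below, where
$z=t_it_j$ and a $1$ marks an edge that carries a pipe.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r|cccccc}
\text{tile}&\tblank&\tnw&\tvert&\thor&\tse&\tcross\\ \hline
\text{north, east}&00&10&10&01&01&11\\
\text{west, south}&00&10&01&10&01&11\\
\text{weight}&z-1&z&1&1&1&1
\end{array}
\]
A \newword{triangular bumpless pipe dream} $B$ of size $2n$ is a tiling of rows
$1,\dots,2n$ in which adjacent tiles agree on their common edge, no edge of the
left boundary carries a pipe, and all $2n$ edges of the bottom boundary do. Its
weight $\wt(B)$ is the product of the weights of its tiles.

The \newword{reading order} takes the rows from top to bottom, each from right to
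left. To a tile $\tcross$ in position $(j,i)$, assign the number of cells among
$(j,1),\dots,(j,i-1)$ whose south edge carries a pipe. Listing these numbers in
reading order gives the \newword{word} $(m_1,\dots,m_p)$ of $B$. For
$\tau\in\F_{2n}$, the set $\BPD(\tau)$ of \newword{symplectic bumpless pipe
dreams} consists of those $B$ for which
\[
\Theta_{2n}\act s_{m_1}\act\cdots\act s_{m_p}=\tau.
\]

We now translate tiles into operators. Following the table, let $X_i(z)$ act on
letters $i,i+1$ by
\begin{equation}\label{eq:X}
[00]\mapsto(z-1)[00],\qquad [10]\mapsto z[10]+[01],\qquad
[01]\mapsto[10]+[01],\qquad [11]\mapsto[11]'.
\end{equation}
For the two ends of row $k$, define $\iota\colon V_{k-1}\to V_{k+1}$ and
$\epsilon\colon V_{k+1}\to V_k$ by
\[
(w,\mu)\,\iota=(w00,\mu)+(w11,\mu^+),\qquad
(0w,\mu)\,\epsilon=(w,\mu),\qquad (1w,\mu)\,\epsilon=0,
\]
where $\mu^+$ is $\mu$ with two new points, matched to each other, added on the
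right. The \newword{row operator} is
\[
T_k=\iota\;X_{k-1}(t_{k-1}t_k)\cdots X_2(t_2t_k)\,X_1(t_1t_k)\;\epsilon
\ \colon\ V_{k-1}\to V_k.
\]

\begin{lemma}\label{l:transfer}
The coefficient of $\tau\in\F_{2n}$ in $G_0T_1T_2\cdots T_{2n}$ is
$\sum_{B\in\BPD(\tau)}\wt(B)$.
\end{lemma}

\begin{proof}
Expanding the product amounts to placing tiles in reading order. Indeed, before
row $k$ the word $w$ records which north edges of that row carry pipes. The map
$\iota$ chooses a tile for the half-cell and appends its west and south edges.
Then $X_i(t_it_k)$ chooses a tile for $(k,i)$, multiplies by its weight, and
replaces its north and east edges, which are letters $i,i+1$, by its west and
south edges. Finally, $\epsilon$ requires the left boundary edge to be empty and
deletes it. So the terms whose final word is $11\cdots1$ are indexed by the
triangular bumpless pipe dreams $B$, and have coefficients $\wt(B)$.

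It remains to follow $\mu$. A tile $\tcross$ at $(k,i)$ replaces $\mu$ by
$\mu\act s_m$, where $m$ is the number of $1$'s among the first $i$ letters. The
factors $X_{i-1},\dots,X_1$ preserve this number, and they turn these letters into
the empty left boundary edge and the south edges of $(k,1),\dots,(k,i-1)$. Thus
$m$ is the number assigned to this tile in the word of $B$. The only other change
to $\mu$ is that each of the $n$ tiles $\trefl$ replaces it by $\mu^+$. Since
$(\mu\act s_m)^+=\mu^+\act s_m$, where $\varnothing^+=\varnothing$, these $n$
changes may all be made first. The final value of $\mu$ is therefore
$\Theta_{2n}\act s_{m_1}\act\cdots\act s_{m_p}$.
\end{proof}

\subsection{Adding a row}
The following lemma contains the main computation of the paper.

\begin{lemma}\label{l:row}
For $1\le i\le k-2$ we have $\nabla_iT_k+\pi_i\,T_k^{s_i}=T_k\,\pi_i$.
\end{lemma}

\begin{proof}
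Let $a=t_it_k$ and $b=t_{i+1}t_k$. Factor $T_k=PYQ$, where
$Y=X_{i+1}(b)X_i(a)$, and $P$ and $Q$ collect the factors before and after these
two. Neither $P$ nor $Q$ involves $x_i$ or $x_{i+1}$.

If $|p-j|\ge2$, then $\pi_p$ commutes with $X_j(z)$. Indeed, they act on disjoint
pairs of letters, each preserves the number of $1$'s in its pair, and if both
alter $\mu$ then they do so by commuting generators. Also $\pi_i\iota=\iota\pi_i$
and $\pi_{i+1}\epsilon=\epsilon\pi_i$. Hence $\pi_iP=P\pi_i$ and
$\pi_{i+1}Q=Q\pi_i$, and it suffices to prove
\begin{equation}\label{eq:local}
\nabla_iY+\pi_i\,Y^{s_i}=Y\pi_{i+1}.
\end{equation}

We apply both sides to a basis element $u$, displaying letters $i,i+1,i+2$. On
$[000]$, the operator $Y$ is the $s_i$-invariant scalar $(a-1)(b-1)$, so all three
terms vanish. On $[111]$ we have $Y=\pi_{i+1}\pi_i$, and~\eqref{eq:local} is the
braid relation. In the other six cases,~\eqref{eq:X} gives
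\begin{align*}
[100]Y&=(b-1)\bigl(a[100]+[010]\bigr),& [110]Y&=b[110]'+a[101]+[011],\\
[010]Y&=b[100]+b[010]+(a-1)[001],& [101]Y&=[110]'+a[101]+[011],\\
[001]Y&=[100]+[010]+(a-1)[001],& [011]Y&=[101]'+[011]'.
\end{align*}
Now $s_i$ interchanges $a$ and $b$, while $\nabla_ia=a$, $\nabla_ib=-a$, and
$\nabla_i(ab)=\nabla_i1=0$. Together with~\eqref{eq:pi}, this yields the table
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
u&u(\nabla_iY)&u\pi_iY^{s_i}&uY\pi_{i+1}\\ \hline
{[100]}&-a[100]-a[010]&a[100]+a[010]+(b-1)[001]&(b-1)[001]\\
{[010]}&-a[100]-a[010]+a[001]&a[100]+a[010]+(b-1)[001]&(a+b-1)[001]\\
{[001]}&a[001]&0&a[001]\\
{[110]}&a[101]-a[110]'&a[110]'+b[101]'+[011]'&a[101]+b[101]'+[011]'\\
{[101]}&a[101]&[101]'+[011]'&a[101]+[101]'+[011]'\\
{[011]}&0&[101]'+[011]'&[101]'+[011]'
\end{array}
\]
In each row, the last entry is the sum of the two before it.
\end{proof}

\begin{remark}
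With $R_j=(a-b)\pi_j-a$, equation~\eqref{eq:local} reads
\[
X_{i+1}(b)\,X_i(a)\,R_{i+1}=R_i\,X_{i+1}(a)\,X_i(b).
\]
This is a Yang--Baxter equation for the bumpless pipe dream weights, of the kind
used in~\cite{BS}.
\end{remark}

Next we treat the terminal matchings.

\begin{lemma}\label{l:terminal}
Let $\sigma\in\M_k$ be terminal. Let $\rho\in\M_{k-1}$ be obtained by deleting the
point $k$, leaving its partner, if any, unmatched. Let $r$ be the number of
unmatched points of $\sigma$ in $[k-1]$, and put $f=\prod_{i=1}^r(t_it_k-1)$.
\begin{enumerate}
\item We have $g_\sigma=f\,g_\rho$.
\item For $\eta\in\M_{k-1}$, the coefficient of $\sigma$ in $\eta T_k$ is $f$ if
$\eta=\rho$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sigma$ is terminal, its unmatched points in $[k-1]$ are $1,\dots,r$. It
follows that $\sigma(j)>r$ for all $j\in[k]$.

(1) We use Lemma~\ref{l:completion}(1). The diagram $\D_\sigma$ contains every
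cell $(j,i)$ with $i\le r$ and $i<j\le k$, and it has no other cell in row $k$.
Deleting row $k$ leaves $\D_\rho$. For $i<j<k$, the conditions $\sigma(i)>j$ and
$\sigma(j)>i$ persist when $i$ or $j$ decreases, since $\sigma$ is weakly
decreasing on $[k-1]$. Hence $\hat\rho$ and $\hat\sigma$ are both dominant, and
the claim follows from Definition~\ref{d:G}(1).

(2) Consider a tiling of row $k$ that contributes to the coefficient of $\sigma$.
Its left boundary edge is empty, and its south edges are empty in columns
$1,\dots,r$ and carry pipes in columns $r+1,\dots,k-1$. A square tile whose west
and south edges are $00$ is $\tblank$; if they are $01$ it is $\tvert$ or $\tse$;
and if they are $11$ it is $\tcross$. Reading from left to right, the row
therefore has one of the forms
\[
\underbrace{\tblank\cdots\tblank}_{r}\ \tvert\cdots\tvert\ \tempty
\qquad\text{or}\qquad
\underbrace{\tblank\cdots\tblank}_{r}\ \tvert\cdots\tvert\ \tse\
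\tcross\cdots\tcross\ \trefl\,,
\]
where any of the runs may be empty. Both forms have weight $f$.

The first form adds $k$ to $\eta$ as an unmatched point. In the second, let $c$ be
the column of $\tse$. The pipe running west from $\trefl$ is matched with the
rightmost point, so every $\tcross$ acts at an ascent and moves this pipe past the
vertical one. The effect is to add the pair $\{c,k\}$ to $\eta$, in which $c$ was
unmatched. In either case the result is $\sigma$ only if $\eta=\rho$. Conversely,
exactly one of these rows takes $\rho$ to $\sigma$: the first form if
$\sigma(k)=\infty$, and the second with $c=\sigma(k)$ otherwise.
\end{proof}

\subsection{The formula}
We can now prove a branching rule for the polynomials $g_\sigma$.

\begin{theorem}\label{t:branching}
For every $k\ge1$ we have $G_k=G_{k-1}T_k$.
\end{theorem}

\begin{proof}
Let $v=G_{k-1}T_k$ and $1\le i\le k-2$. By the product rule,
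Proposition~\ref{p:exchange}(1) for $G_{k-1}$, and Lemma~\ref{l:row},
\[
\nabla_iv=(\nabla_iG_{k-1})\,T_k^{s_i}+G_{k-1}(\nabla_iT_k)
=G_{k-1}\bigl(\pi_iT_k^{s_i}+\nabla_iT_k\bigr)=v\pi_i.
\]
By Lemma~\ref{l:terminal}, the coefficient in $v$ of a terminal $\sigma$ is
$fg_\rho=g_\sigma$. Thus $v=G_k$ by Proposition~\ref{p:exchange}(2).
\end{proof}

\begin{corollary}\label{c:main}
For every $\tau\in\F_{2n}$,
\[
\Gsp_\tau=\beta^{-\ellF(\tau)}\sum_{B\in\BPD(\tau)}\wt(B).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{t:branching} gives $G_{2n}=G_0T_1\cdots T_{2n}$. The coefficient of
$\tau$ on the left is $\beta^{\ellF(\tau)}\Gsp_\tau$, since $\hat\tau=\tau$. The
coefficient on the right is given by Lemma~\ref{l:transfer}.
\end{proof}

\begin{example}
Let $\sigma\in\M_4$ match only $1$ and $2$, so that $\hat\sigma$ is the involution
of Example~\ref{ex:intro}. The tilings of row $4$ with south edges $1100$ and
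empty left boundary are
\[
\tvert\,\tvert\,\tblank\,\tempty\,,\qquad
\tvert\,\tse\,\tnw\,\tempty\,,\qquad
\tse\,\tcross\,\tnw\,\tempty\,.
\]
They lie below the elements $(1,2)$, $(1,3)$, and $(2,3)$ of $\M_3$, respectively.
The third contributes $0$, since it crosses two pipes that are matched to each
other. As $g_{(1,2)}=1$ and $g_{(1,3)}=t_1t_2-1$, we recover
$g_\sigma=(t_3t_4-1)+(t_1t_2-1)t_3t_4$.
\end{example}

\section{Final remarks}\label{s:final}

\subsection{The last divided difference}
We never check the relation $\nabla_{k-1}v=v\pi_{k-1}$ for $v=G_{k-1}T_k$. A local
proof of it would have to exchange two rows, including their half-cells, and this
is where a reflection equation would enter. Proposition~\ref{p:exchange}(2) does
not require this relation. Once we know that $v=G_k$,
Proposition~\ref{p:exchange}(1) supplies it, in time for the next row.

\subsection{Related results}
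The longer argument in~\cite{HW} also yields structural information that we do not
recover, notably the description of $\BPD(\tau)$ by keys of alternating sign
matrices and its connectedness under droop moves. In the orthogonal setting,
Marberg, Morales, and Yu~\cite{MMY} use transition equations to prove a bumpless
pipe dream formula for involution Schubert polynomials, and they conjecture an
extension to involution Grothendieck polynomials. The identity~\eqref{eq:local}
uses only the $0$-Hecke relations, so it may be useful there. However,
Lemma~\ref{l:terminal} would need a replacement, and we do not pursue this.

\end{document}
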